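\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title{Sharp bounds for localization in the characteristic sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malliaris proved that if $\vp(x;y)$ is NIP, then for each $n$ every consistent set of instances of $\vp$ lies in a localization on which the hypergraph $P_n(y_1,\dots,y_n):=\exists x\bigwedge_{i\le n}\vp(x;y_i)$ is complete. We determine exactly how many conjuncts such a localization may need, in terms of VC density, and exactly which predicates $P_r$ it may need, in terms of dual VC density. For formulas closed under negation, a single localization serves for all $n$ when the VC density is less than $2$, and this fails at density $2$. We also show that the converse of Malliaris's theorem fails at the level of theories: there is a theory with the independence property in which every formula has complete localizations, each with one conjunct.
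\end{abstract}

\maketitle

\section{Introduction}

This article determines the cost of localizing the characteristic sequence of an NIP formula. The characteristic sequence of $\vp(x;y)$, introduced by Malliaris \cite{M1}, consists of the hypergraphs $P_n(y_1,\dots,y_n):=\exists x\bigwedge_{i\le n}\vp(x;y_i)$. A \emph{localization} is a set of parameters defined by a finite conjunction
\[ L(y)=\bigwedge_{i=1}^m P_{1+|B_i|}(y,B_i). \]
We call $m$ its \emph{width} and $1+\max_i|B_i|$ its \emph{arity}. The main theorem of \cite{M1} (Theorem 6.17 and Corollary 6.18) says that if $\vp$ is NIP and $\{\vp(x;a):a\in A\}$ is consistent, then for each $n$ some localization containing $A$ is a complete $P_n$-graph.

That theorem gives no bound on width or arity, although for stable theories a uniform bound on the arity, as a function of $n$, is noted in \cite[\S6.2]{M1}. It does not say whether one localization can serve for all $n$. It is also offered as a description of NIP theories, which raises the question of a converse. We settle these four points. Below, $n\ge2$, and $\vp$ is \emph{closed under negation} if the negation of each instance is equivalent to an instance; this is a standing convention in \cite{M1}.

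\begin{enumerate}
\item \emph{Width} (Theorems \ref{width} and \ref{width-vc}). If $\vp$ has VC density less than $d+1$, then width
\[ \lfloor dn/2\rfloor+1 \]
suffices, and when $d=1$ this can be replaced by $2$. If $\vp$ is closed under negation and has VC dimension $v$, then width $v+(n-2)\lfloor (v-1)/2\rfloor$ suffices.
\item \emph{Arity} (Theorem \ref{arity}). If $\vp$ has dual VC density less than $d+1$, then arity $(d+1)n$ suffices. This drops to $dn+2$ if $\vp$ is closed under negation, and to $2d+2$, independently of $n$, if $\vp$ is moreover stable.
\item \emph{All $n$ at once} (Theorem \ref{all-n}). If $\vp$ is closed under negation and has VC density less than $2$, then one localization of width $2$ is complete for every $P_n$. At density $2$ there may be no such localization of any width.
\item \emph{The converse} (Theorem \ref{converse}). There is a theory with the independence property in which the conclusion of Malliaris's theorem holds, with width $1$, for every formula, every $A$ and every $n$.
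\end{enumerate}

The bounds in (1) and (2) do not depend on $A$, and each is best possible for all values of $d$, $v$ and $n$. They are attained by different localizations. This is unavoidable, since width and arity cannot be bounded simultaneously and uniformly in $A$, even for stable formulas (Example \ref{ex-both}).

The closest later work known to us concerns definitions of types. Guingona \cite{G} showed that every $\vp$-type of an NIP formula has an isolated extension. Uniform honest definitions were obtained by Chernikov and Simon \cite{CS} for NIP theories, and by Bays, Kaplan and Simon \cite{BKS} for NIP formulas. The definitions in \cite{G} and \cite{BKS} ask that $\vp(x;y)$ be \emph{implied} by certain finite conjunctions of instances. A localization may only ask that it be \emph{consistent} with them, and this changes the answers. For arcs of a circle, Guingona's theorem puts $A$ inside a set of the first kind which is complete for all $P_n$, whereas a $P_n$-complete localization needs width $n+1$. We use Guingona's theorem for (3).

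The proof of (1) does not use the arrays of \cite{M1}. We find many consistent conjunctions such that each instance of $\vp$ splits only a few of them. This is in the spirit of the low crossing numbers of Chazelle and Welzl \cite{CW}, and our hypothesis on the shatter function has the form used by Matou\v{s}ek \cite{Mat}. The proof of (2) refines the array construction of \cite[Lemma 6.16]{M1}.

Section 2 fixes definitions. Section 3 gives the examples which supply the lower bounds. Section 4 records two counting lemmas, and Section 5 proves the upper bounds. Section 6 treats (3) and (4).

\section{Localizations and their size}

\begin{defn} (Notation and conventions)
\begin{enumerate}
\item We work in a monster model $\M$ of a complete theory. Variables may be tuples, and a \emph{parameter} is a tuple of the sort of $y$. Concatenation denotes union. Throughout, $n\ge2$ and $d\ge0$ are integers.
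\item For a small set $B$ of parameters, $[B]$ is the set of realizations of $\{\vp(x;b):b\in B\}$, and $B$ is \emph{consistent} if $[B]\ne\emptyset$. For finite $B$ we write $P(y,B)$ for $P_{1+|B|}(y,B)$.
\item A \emph{positive base set} is a small nonempty consistent set of parameters. (The empty set, allowed in \cite{M1}, can be replaced by any singleton from $P_1$.)
\item A set of parameters is \emph{$P_n$-complete} if $P_n$ holds on all $n$-tuples from it, repetitions allowed. It is \emph{$P_\infty$-complete} if this holds for all $n$.
\item Closure under negation is assumed only where stated. In that case $\neg b$ denotes a parameter with $\vp(x;\neg b)\leftrightarrow\neg\vp(x;b)$.
\end{enumerate}
\end{defn}

\begin{defn} (Localization, \cite[Definition 5.1]{M1})
A \emph{localization around} the positive base set $A$ is a formula $L(y)=\bigwedge_{i=1}^mP(y,B_i)$, with $m\ge1$ and each $B_i$ finite, which holds of every $a\in A$. We identify it with the set it defines. Its width is $m$ and its arity is $1+\max_i|B_i|$.
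\end{defn}

Thus $b\in L$ exactly when $[b]$ meets every $[B_i]$. In the language of \cite{M1}, a $P_n$-complete localization around $A$ exists exactly when $P_n$-empty tuples are not persistent around $A$.

\begin{defn} (Degree)
The \emph{trace} of $b$ on $c_1,\dots,c_N$ is the word in $\{0,1\}^N$ listing the truth values of the $\vp(c_i;b)$. Let $\pi(N)$ be the largest number of traces on a sequence of length $N$. Let $\pi^*(N)$ be the same function with the roles of $x$ and $y$ exchanged, that is, the largest number of complete $\vp$-types over $N$ parameters. Say that $\vp$ has \emph{degree at most $d$} if $\pi(N)=o(N^{d+1})$, and \emph{dual degree at most $d$} if $\pi^*(N)=o(N^{d+1})$.
\end{defn}

The VC dimension of $\vp$ is the largest $N$ with $\pi(N)=2^N$. Its VC density is the infimum of the $s\ge0$ with $\pi(N)=O(N^s)$, and the dual notions are defined from $\pi^*$. All of these are finite exactly when $\vp$ is NIP; see \cite{ADHMS}. Density less than $d+1$ implies degree at most $d$. In our examples the relevant shatter function is $O(N^d)$, so the bounds will be optimal whether stated for degree or for density.

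\section{Some examples}

Each example is a family $\F$ of subsets of a set $X$, viewed as a two-sorted structure, with $\vp(x;y)$ the membership relation. The existence of a $P_n$-complete localization of given width and arity, either around a given finite set or around some set, is a first-order statement. We may therefore check it in $(X,\F)$ itself.

In the first two examples $X=[0,1)$, the members of $\F$ are finite unions of intervals $[a,b)$, and $\F$ is closed under complements. Given a localization of width $m$, choose pairwise disjoint nonempty open intervals $J_i\subseteq[B_i]$. To show that the localization is not $P_n$-complete, it is enough to find
\begin{equation}\label{partition}
\text{a partition of $X$ into $Z_1,\dots,Z_n\in\F$ such that no $Z_t$ contains any $J_i$.}
\end{equation}
Indeed, the complements of the $Z_t$ then lie in the localization and have empty intersection. Conjuncts may be repeated, so excluding width $m$ excludes all smaller widths.

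\begin{expl} (The circle) \label{ex-circle}
Let $d\ge2$ and view $[0,1)$ as a circle. Let $\F$ consist of the symmetric differences $H\triangle D_1\triangle\cdots\triangle D_{d-2}$, where $H$ is a half-open arc, possibly empty or full, and each $D_i$ is empty or a dyadic interval $[j2^{-l},(j+1)2^{-l})$. Arcs have $O(N^2)$ traces on $N$ points. Dyadic intervals are pairwise nested or disjoint, so they have at most $2N$. Hence $\pi(N)=O(N^d)$.
\end{expl}

\begin{claim}
In Example \ref{ex-circle} no localization of width $m=\lfloor dn/2\rfloor$ is $P_n$-complete. In particular no localization is $P_\infty$-complete.
\end{claim}

\begin{proof}
Write out the list $1,\dots,n$ a total of $d-2$ times, and pair off consecutive terms, discarding the last if necessary. This gives $m-n$ ordered pairs $(t,t')$ with $t\ne t'$, and each index occurs in at most $d-2$ of them. Let $o_t$ be the number of pairs with first entry $t$.

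Cut the circle at points inside $n$ of the $J_i$, chosen so that the $t$-th resulting arc $H_t$ contains exactly $o_t$ of the other $m-n$ intervals. Assign to each pair $(t,t')$ its own interval $J_i\subseteq H_t$. Choose a dyadic interval properly contained in this $J_i$, and transfer it from $H_t$ to $H_{t'}$. Each arc is modified at most $d-2$ times, so the resulting sets satisfy (\ref{partition}).
\end{proof}

\begin{expl} (Bounded alternation) \label{ex-alt}
Let $v\ge2$, and let $\F$ consist of the finite unions of intervals $[a,b)$ with at most $v-1$ boundary points in $(0,1)$. The VC dimension is $v$, and $\pi(N)=O(N^{v-1})$. Write $v-1=2h+e$ with $e\in\{0,1\}$, and let $m=nh+e$.

Given $J_1,\dots,J_m$, cut $[0,1)$ at a point of each and number the pieces $0,\dots,m$ from left to right. Let $Z_t$ be the union of the pieces whose number is $t$ modulo $n$. The $j$-th cut bounds $Z_t$ only if $j\equiv t$ or $j\equiv t+1$, which holds for at most $2h+e$ values of $j$. So (\ref{partition}) holds. A $P_n$-complete localization therefore has width at least
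\[ nh+e+1=v+(n-2)\lfloor(v-1)/2\rfloor. \]
\end{expl}

\begin{expl} (Almost constant functions) \label{ex-const}
Let $X$ be the set of functions $f:\omega\to\{1,\dots,n\}$ which are constant outside a set of size at most $d$. Let $\F$ consist of the sets $F_{i,s}=\{f:f(i)\ne s\}$. Then $\pi^*(N)=O(N^d)$, and each \emph{column} $F_{i,1},\dots,F_{i,n}$ is inconsistent.

Any collection of fewer than $(d+1)n$ of the $F_{i,s}$ which includes no whole column is consistent. For some $t$ occurs at most $d$ times as a second index, and we may take $f$ equal to $t$ outside the corresponding columns. Hence a localization of arity less than $(d+1)n$ contains every column which it does not mention, and is not $P_n$-complete.

When $n=2$ the family is closed under complements. It is also stable, since each $f$ lies in at most $d$, or in all but at most $d$, of the $F_{i,1}$.
\end{expl}

\begin{expl} (Step functions) \label{ex-step}
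Let $d\ge1$. Say that $f:\mathbb Q\to\{1,\dots,n\}$ has \emph{at most $j$ breaks} if, after deleting at most $j$ rationals, $f$ is constant on each remaining interval. For $1\le t\le n$ and $0\le j\le d$, let $X_{t,j}$ be the set of pairs $(f,j)$ where $f$ has at most $j$ breaks and $f(q)=t$ for all large $q$. Note that $X_{t,0}$ is a single point. Let $X$ be the union of the $X_{t,j}$.

Let $\F$ consist of the sets $F_{q,s}=\{(f,j)\in X:f(q)\ne s\}$, the $dn$ sets $X_{t,j}$ with $j\ge1$, and the complements of all these. Counting the positions of the breaks gives $\pi^*(N)=O(N^d)$. Let $A$ consist of the complements of the $X_{t,j}$ with $j\ge1$. Then $|A|=dn$, and $[A]$ has $n$ points.
\end{expl}

\begin{claim}
In Example \ref{ex-step} no localization around $A$ of arity at most $dn+1$ is $P_n$-complete.
\end{claim}

\begin{proof}
Suppose that $|B|\le dn$ and that $Ba$ is consistent for all $a\in A$. Since $F_{q,1},\dots,F_{q,n}$ are inconsistent, it suffices to show, for each $s$, that $[B]$ meets $F_{q,s}$ for all large $q$.

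This is clear if $[B]$ meets some $X_{t,j}$ with $t\ne s$. Suppose next that $[B]$ contains some $(f,j)\in X_{s,j}$ and also meets $X_{s,j'}$, where $j<j'$. Let $q$ exceed the rationals mentioned in $B$, and obtain $f'$ from $f$ by setting its value at $q$ to something other than $s$. Then $(f',j')\in[B]\cap F_{q,s}$.

In the remaining case $[B]\subseteq X_{s,j}$ for a single $j$, and the hypothesis on $B$ forces $j=0$. Each $X_{t,j'}$ with $j'\ge1$ contains a point whose function equals $s$ at all rationals mentioned in $B$. To exclude that point, $B$ must contain the complement of $X_{t,j'}$. Thus $B\supseteq A$, so $B=A$. This is impossible, as $[A]$ has more than one point.
\end{proof}

\begin{expl} (No simultaneous bound) \label{ex-both}
This is a variant of the usual example of the finite cover property; compare \cite[\S4]{G}. Let $X$ be the union of the sets $X_N=\{N\}\times\{0,\dots,N\}$. Let $\F$ consist of the $X_N$, the singletons $\{(N,i)\}$ with $i\ge1$, and their complements. The membership relation is stable. Let $A_N$ consist of $X_N$ and the sets $X\setminus\{(N,i)\}$ for $1\le i\le N$.

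A $P_2$-complete localization around $A_N$ excludes each $\{(N,i)\}$ with $i\geq 1$, so one of its parameters omits the point $(N,i)$. That parameter meets every member of $A_N$, so it can only be $X\setminus\{(N,i)\}$. The localization therefore has at least $N$ parameters.
\end{expl}

\section{Static configurations}

We need two ways of producing many traces. Say that $\Sigma\subseteq\{0,1\}^N$ \emph{strongly shatters} a set $I$ of positions if there is a word all of whose modifications on $I$ belong to $\Sigma$. The first lemma is the reverse Sauer inequality; see \cite{BR}.

\begin{lemma}\label{reverse}
$\Sigma$ strongly shatters at most $|\Sigma|$ sets.
\end{lemma}

\begin{proof}
Use induction on $N$, the case $N=0$ being clear. Let $\Sigma_j=\{\sigma:\sigma j\in\Sigma\}$ for $j=0,1$, and suppose $\Sigma$ strongly shatters $I$. If $N\notin I$, then $\Sigma_0\cup\Sigma_1$ strongly shatters $I$. If $N\in I$, then $\Sigma_0\cap\Sigma_1$ strongly shatters $I\setminus\{N\}$. Finally $|\Sigma_0\cup\Sigma_1|+|\Sigma_0\cap\Sigma_1|=|\Sigma|$.
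\end{proof}

The second lemma is a form of the known relation between alternation and VC density along indiscernible sequences \cite{GH}, \cite{KOU}. Given tuples of parameters $\bar b_i=(b_i^1,\dots,b_i^k)$, say that $c$ \emph{varies on} a set $W$ of indices if, for some $t$, the truth value of $\vp(c;b_i^t)$ is not constant for $i\in W$.

\begin{lemma} \emph{(Window lemma)} \label{window}
Suppose $\vp$ has dual degree at most $d$, and let $k,s\ge1$. There is no sequence $\langle\bar b_i:i<\omega\rangle$ of $k$-tuples of parameters such that, for all $s$-element sets $W_0<\dots<W_d$ of indices, some $c$ varies on every $W_j$.
\end{lemma}

\begin{proof}
By Ramsey's theorem and compactness, such a sequence may be taken indiscernible. Since $\vp$ is NIP, there is $\lambda<\omega$ such that each $c$ varies on at most $\lambda$ pairs $\{i,i+1\}$. Divide the first $sN$ indices into $N$ consecutive blocks of size $s$. Each $c$ varies on at most $\lambda$ blocks, and which blocks these are depends only on its $\vp$-type over $ksN$ parameters. Hence $\binom N{d+1}\le2^\lambda\pi^*(ksN)$, which is false for large $N$.
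\end{proof}

\section{Localization: width and arity}

Throughout this section $A$ is an arbitrary positive base set.

\subsection{Width}

\begin{defn} (Conditions and words)
A \emph{condition} is a finite set $B$ of parameters such that $AB$ is consistent. The \emph{value} of a parameter $b$ at the condition $B$ is
\begin{itemize}
\item $0$, if $ABb$ is inconsistent;
\item $1$, if $AB'b$ is consistent for every condition $B'\supseteq B$;
\item $*$, otherwise.
\end{itemize}
Given a tuple $\bar B=(B_1,\dots,B_N)$ of conditions, the \emph{word} of $b$ lists its values at the $B_i$. A \emph{resolution} of a word replaces each $*$ by $0$ or $1$. Let $\Sigma(\bar B)\subseteq\{0,1\}^N$ be the set of those words of parameters which contain no $*$. An \emph{extension} of $\bar B$ is a tuple of conditions $B_i'\supseteq B_i$. We call $\bar B$ \emph{full} if $\Sigma(\bar B')=\Sigma(\bar B)$ for every extension $\bar B'$.
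\end{defn}

The values $0$ and $1$ are preserved when a condition is enlarged, so $\Sigma$ can only grow under extension. Since it is finite, full tuples of every length exist. An extension of a full tuple is full.

\begin{lemma}\label{full}
Let $\bar B$ be a full tuple of length $N$, and let $\Sigma=\Sigma(\bar B)$.
\begin{enumerate}
\item Every resolution of the word of a parameter belongs to $\Sigma$.
\item There are $c_1,\dots,c_N$ on which every member of $\Sigma$ is a trace. Thus $|\Sigma|\le\pi(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $b$ has value $*$ at $B_i$. Then it has value $1$ at the condition $B_ib$, and by definition it has value $0$ at some condition containing $B_i$. So each resolution is the word of $b$ on some extension of $\bar B$.

(2) For each $\sigma\in\Sigma$ choose $b_\sigma$ with word $\sigma$. Adding one parameter at a time shows that $AB_i\cup\{b_\sigma:\sigma_i=1\}$ is consistent. Let $c_i$ realize it. Then $\vp(c_i;b_\sigma)$ holds exactly when $\sigma_i=1$.
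\end{proof}

Say that a nonempty set $I$ of positions is \emph{sufficient} if any $n$ parameters whose words have no $0$ on $I$ are consistent.

\begin{obs}\label{suff}
Let $\bar B$ be a tuple of conditions.
\begin{enumerate}
\item If $I$ is sufficient, there is a $P_n$-complete localization around $A$ of width $|I|$.
\item If at some position none of $b_1,\dots,b_n$ has value $0$ and at most one has value $*$, then $b_1,\dots,b_n$ are consistent.
\item If the word of each parameter has at most $k$ stars on $I$, and $kn<2|I|$, then $I$ is sufficient.
\end{enumerate}
\end{obs}

\begin{proof}
(1) The formulas $P(y_t,A_0B_i)$, for $t\le n$, $i\in I$ and finite $A_0\subseteq A$, together imply $P_n(y_1,\dots,y_n)$. By compactness one $A_0$ is enough. The formula $\bigwedge_{i\in I}P(y,A_0B_i)$ holds on $A$ because the $B_i$ are conditions.

(2) Add to the condition first the parameter with value $*$, if there is one, and then the others in turn.

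(3) The $n$ words have fewer than $2|I|$ stars on $I$ in total, so (2) applies at some position of $I$.
\end{proof}

\begin{theorem}\label{width}
Suppose $\vp$ has degree at most $d$. Then there is a $P_n$-complete localization around $A$ of width
\[ \lfloor dn/2\rfloor+1\quad\text{if } d\ne1,\qquad\qquad 2\quad\text{if } d=1. \]
These values are best possible for all $d$ and $n$, even for formulas closed under negation.
\end{theorem}

\begin{proof}
Suppose $d\ne1$ and let $m=\lfloor dn/2\rfloor+1$. Take a full tuple of length $N$, where $N\geq m$ is so large that
\[ \pi(N)\binom m{d+1}<\binom N{d+1}. \]
By Lemmas \ref{reverse} and \ref{full}(2), $\Sigma$ strongly shatters at most $\pi(N)$ sets. A given set of $d+1$ positions lies in a random $m$-element set of positions with probability $\binom m{d+1}/\binom N{d+1}$. So some $m$-element set $I$ contains no strongly shattered set of size $d+1$. By Lemma \ref{full}(1), every word has at most $d$ stars on $I$. Now apply Observation \ref{suff}.

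Suppose $d=1$. Apply the window lemma with $x$ and $y$ exchanged, $k=1$ and $s=2$. By compactness, there is a finite bound on the length of a sequence $c_1,c_2,\dots$ on all of whose increasing quadruples $1001$ is a trace. Take a long full tuple. By Lemma \ref{full}(2) and Ramsey's theorem, there are positions
\[ i<l_0<\dots<l_n<j \]
on which no member of $\Sigma$ has $1001$ as a subsequence. If $b$ has nonzero values at $i$ and $j$, then by Lemma \ref{full}(1) it has value $1$ at all but at most one of $l_0,\dots,l_n$. Any $n$ such parameters therefore have value $1$ at a common position. So $\{i,j\}$ is sufficient.

Optimality is trivial for $d=0$. It follows from Example \ref{ex-alt} with $v=2$ for $d=1$, and from Example \ref{ex-circle} for $d\ge2$.
\end{proof}

\begin{theorem}\label{width-vc}
Suppose $\vp$ is closed under negation and has VC dimension $v\ge1$. Then there is a $P_n$-complete localization around $A$ of width $v+(n-2)\lfloor(v-1)/2\rfloor$. This is best possible for all $v$ and $n$.
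\end{theorem}

\begin{proof}
Write $v-1=2h+e$ with $e\in\{0,1\}$, so that the stated width is $m=nh+e+1$. Take a long full tuple. By Lemma \ref{full}(2), on any $v+1$ positions some word is not the restriction of a member of $\Sigma$. By Ramsey's theorem there are $4m+3$ positions, which we renumber $1,\dots,4m+3$, and one word $\sigma\in\{0,1\}^{v+1}$ which occurs on them as a subsequence of no member of $\Sigma$. Passing from $b$ to $\neg b$ exchanges the values $0$ and $1$, so the complementary word $\bar\sigma$ does not occur either. By Lemma \ref{full}(1), all resolutions avoid $\sigma$ and $\bar\sigma$ on these positions.

\emph{Case 1: $\sigma_g=\sigma_{g+1}$ for some $g$.} Let $I=\{4,8,\dots,4m\}$. Suppose that some word has stars at $v-1$ positions of $I$. There are three consecutive positions outside $I$ having exactly $g-1$ of these $v-1$ positions to their left. Resolve the word arbitrarily at those three positions; two of them receive the same letter. We can then resolve the $v-1$ stars so as to spell $\sigma$ or $\bar\sigma$, a contradiction. So each word has at most $v-2$ stars on $I$. As $(v-2)n\le2hn<2m$, the set $I$ is sufficient.

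\emph{Case 2: $\sigma$ alternates.} Then every resolution changes letter at most $v-1$ times. Let $I=\{1,3,\dots,2m-1\}$, and let $E$ consist of the first $nh+1$ even positions. Thus $E$ ends at $2m-2$ if $e=1$, and at $2m$ if $e=0$. Given a word with no $0$ on $I$, resolve its stars to $1$ on $I$ and to $0$ elsewhere. If the result has $z$ zeros on $E$, it changes letter at least $2z$ times when $e=1$, and at least $2z-1$ times when $e=0$. In both cases $z\le h$. Any $n$ such words therefore have value $1$ at a common position of $E$, so $I$ is sufficient.

Optimality is trivial for $v=1$, and otherwise is Example \ref{ex-alt}.
\end{proof}

\subsection{Arity}

\begin{theorem}\label{arity}
Suppose $\vp$ has dual degree at most $d$. Then there is a $P_n$-complete localization around $A$ of arity at most
\begin{enumerate}
\item $(d+1)n$ in general;
\item $dn+2$ if $\vp$ is closed under negation;
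\item $2d+2$ if $\vp$ is closed under negation and stable.
\end{enumerate}
Each bound is best possible for all $d$ and $n$.
\end{theorem}

\begin{proof}
Let $r$ be the bound in question, and suppose there is no such localization. Call a set $C$ of parameters \emph{admissible} if $|C|<r$ and $Ca$ is consistent for all $a\in A$. Any finite conjunction of formulas $P(y,C)$ with $C$ admissible is a localization around $A$ of arity at most $r$. So by compactness, for every small set $D$ there is an inconsistent tuple $(b^1,\dots,b^n)$ such that $Cb^t$ is consistent for all $t$ and all admissible $C\subseteq D$.

Choose such tuples $\bar b_i$ successively for $i<\omega$, taking for $D$ the set $D_i$ which consists of $A$ and the entries of the earlier tuples. In cases (2) and (3), include in $D_i$ the negations of those entries. Fix $c\in[A]$. We claim that
\begin{quote}
$(\ast)$ if $i_1<\dots<i_l$, $E\subseteq D_{i_1}$, $c\in[E]$ and $|E|+l\le r$, then $Eb_{i_1}^{t_1}\cdots b_{i_l}^{t_l}$ is consistent for all $t_1,\dots,t_l$.
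\end{quote}
We use induction on $l$. For $l=0$, where the requirement $E\subseteq D_{i_1}$ is void, $c$ is a witness. For $l\ge1$, the set $C=Eb_{i_1}^{t_1}\cdots b_{i_{l-1}}^{t_{l-1}}$ lies in $D_{i_l}$ and has fewer than $r$ elements. It is admissible, by the inductive hypothesis applied to $Ea$ for each $a\in A$. The choice of $\bar b_{i_l}$ now gives $(\ast)$.

(1) Let $W_0<\dots<W_d$ be $n$-element sets of indices. For each $j$ and $t$, select the parameter $b_i^t$, where $i$ is the $t$-th element of $W_j$. By $(\ast)$ with $E=\emptyset$, the $(d+1)n$ selected parameters have a common realization. It varies on each $W_j$, since otherwise it would satisfy all entries of one $\bar b_i$. This contradicts the window lemma.

(2) For each $i$, the element $c$ fails some entry of $\bar b_i$. After passing to a subsequence and renumbering the entries, we may assume $\neg\vp(c;b_i^1)$ for all $i$. Select parameters from $W_1,\dots,W_d$ as before. From $W_0$ select only $\neg b_i^1$ and $b_{i'}^1$, where $i<i'$ are its first two elements. By $(\ast)$ with $E=\{\neg b_i^1\}$, these $dn+2$ parameters have a common realization. It varies on each $W_j$, again a contradiction.

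(3) Arrange $\neg\vp(c;b_i^1)$ as in (2). By $(\ast)$, for any $i_0<\dots<i_{2d+1}$ the set
\[ \{\neg b_{i_0}^1,\dots,\neg b_{i_d}^1,\ b_{i_{d+1}}^1,\dots,b_{i_{2d+1}}^1\} \]
is consistent. Hence there are an indiscernible sequence $\langle b_q:q\in\mathbb Q\rangle$ and an element $c'$ such that $\vp(c';b_q)$ takes each truth value at least $d+1$ times. As $\vp$ is stable, one of the values is taken only finitely often. Pair $d+1$ of its occurrences with nearby occurrences of the other value. This gives two-element sets $W_0<\dots<W_d$ on each of which $c'$ varies. By indiscernibility the window lemma is contradicted.

Example \ref{ex-const} shows that (1) is optimal. Its case $n=2$ shows that (3) is optimal for every $n$, since $P_n$-complete sets are $P_2$-complete. That case also covers (2) for $d=0$, and Example \ref{ex-step} covers (2) for $d\ge1$.
\end{proof}

\section{Dividing lines: density two and NIP}

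\subsection{All $n$ at once}

We use the following part of Guingona's isolated extension theorem.

\begin{fact} \emph{(\cite[Theorem 2.4]{G})} \label{guingona}
If $\vp$ is NIP, every $\vp$-type over a small set is implied by a consistent finite conjunction of instances of $\vp$ and $\neg\vp$. So if $\vp$ is also closed under negation, then for every positive base set $A$ there is a finite $C$ with $\emptyset\ne[C]\subseteq[A]$.
\end{fact}

\begin{theorem}\label{all-n}
Let $\vp$ be NIP and closed under negation, and let $A$ be a positive base set.
\begin{enumerate}
\item The widths in Theorems \ref{width} and \ref{width-vc} are achieved by localizations whose arity is bounded in terms of $\vp$ and $A$, independently of $n$.
\item If $\vp$ has degree at most $1$, there is a $P_\infty$-complete localization around $A$ of width $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find $r<\omega$ and a finite positive base set $A'$ with $[A']\subseteq[A]$ such that
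\begin{quote}
for every finite consistent $B\supseteq A'$ there is $C$ with $|C|\le r$ and $\emptyset\ne[C]\subseteq[B]$.
\end{quote}
Suppose there are none. Starting from Fact \ref{guingona}, build finite consistent sets $A_0\subseteq A_1\subseteq\cdots$ such that $[A_0]\subseteq[A]$ and $[A_{r+1}]$ includes no nonempty $[C]$ with $|C|\le r$. Then Fact \ref{guingona} fails for $\bigcup_rA_r$, a contradiction.

(1) Run the proofs of the two theorems with $A'$ in place of $A$. Extensions of full tuples are full, so we may use full tuples in which $[A'B_i]=[C_i]$ and $|C_i|\le r$ for each $i$. Taking all of $A'$ as the finite set in Observation \ref{suff}(1), we obtain the localization $\bigwedge_{i\in I}P(y,C_i)$. It has arity at most $r+1$, and it contains $A$ because $\emptyset\ne[C_i]\subseteq[A]$.

(2) By the proof of (1), for each $n$ there are $C_1,C_2$ of size at most $r$ such that $\emptyset\ne[C_i]\subseteq[A']$ and $P(y,C_1)\wedge P(y,C_2)$ is $P_n$-complete. These are first-order requirements on $2r$ parameters, and they become stronger as $n$ grows. By compactness one pair $C_1,C_2$ satisfies them all.
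\end{proof}

\begin{rmk}
Both hypotheses of (2) are needed. Example \ref{ex-circle} with $d=2$ is closed under negation and has $\pi(N)=O(N^2)$. On the other hand, the complements of dyadic intervals have $\pi(N)=O(N)$. In the monster model of this family, each nonstandard dyadic interval lies inside a single dyadic interval of length $2^{-l}$, for every $l<\omega$. So for finite consistent $B$ and all large $l$, the set $[B]$ includes at least two dyadic intervals of length $2^{-l}$. For large $l$, any given localization thus contains the complements of all $2^l$ such intervals, and these are inconsistent.
\end{rmk}

\subsection{NIP: failure of the converse}

For a single formula it is easy to have both the independence property and complete localizations: adjoin the instances of $x=y$, as in the coding example of \cite[\S3]{M1}. In a whole theory, the original formula is still present, so a counterexample has to handle every definable family. We use a graph in which each vertex of level $k$ has at most $k$ neighbours of higher level. Naming these neighbours by functions is reminiscent of Evans's use of digraphs of bounded out-degree \cite{E}.

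\begin{defn}
The language $\LL$ has a binary relation $R$, unary predicates $V_k$ for $k\ge1$, and unary functions $f_{k,i}$ for $1\le i\le k$. The \emph{level} $\ell(u)$ is $k$ if $V_k(u)$ holds, and $\infty$ if there is no such $k$. The universal theory $T^-$ says:
\begin{enumerate}
\item $R$ is symmetric and irreflexive, and the $V_k$ are pairwise disjoint;
\item $f_{k,i}(u)=u$ unless $\ell(u)=k$;
\item if $\ell(u)=k<\infty$, then $u$ has no neighbour of level $k$, and its neighbours of level greater than $k$ are exactly those of $f_{k,1}(u),\dots,f_{k,k}(u)$ which differ from $u$.
\end{enumerate}
Let $\LL_K$ consist of $R$ and the symbols $V_k$, $f_{k,i}$ with $k\le K$.
\end{defn}

A function raises the level of any vertex it moves, so finitely generated $\LL_K$-substructures are finite. The \emph{free amalgam} of two models of $T^-$ over a common substructure, possibly empty, is their union with no further edges. It is again a model of $T^-$, because a substructure contains all the higher neighbours of its vertices.

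\begin{lemma} \emph{(Lowering lemma)} \label{lower}
Let $C\subseteq D$ be models of $T^-$, and let $E$ be a finite $\LL_K$-substructure of $D$. There are a model $D'\supseteq C$ of $T^-$ and an $\LL_K$-embedding $g:E\to D'$ which fixes $E\cap C$ and sends $E\setminus C$ to vertices of finite level outside $C$.

Moreover, for some $K'$ the same conclusion holds with $C$ replaced by any model of $T^-$ containing a copy of $E\cap C$ with the same $\LL_K$-structure and the same truth values of $V_1,\dots,V_{K'}$.
\end{lemma}

\begin{proof}
Let $Z=E\setminus C$, $k_0=\max(K,|E|)$ and $K'=k_0+|E|$. We give the vertices of $Z$ new levels $\ell'$. Levels at most $k_0$ are kept. The finite levels above $k_0$ which occur in $Z$ are replaced, in order, by $k_0+1,k_0+2,\dots$. The vertices of level $\infty$ receive the next available levels, one vertex to each. Then $\ell'(z)\le\min(\ell(z),K')$, and adjacent vertices of $Z$ have different new levels.

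If $z\in Z$ is adjacent to $u\in E\cap C$, then $\ell'(z)<\ell(u)$. This is clear if $\ell(u)=\infty$. Otherwise $\ell(z)<\ell(u)$, since the higher neighbours of $u$ lie in $C$.

Let $D'=C\cup Z$, with the edges of $C$ and of $E$, and with the new levels on $Z$. The vertices of $C$ gain only lower neighbours, so the axioms still hold at them. Each $z\in Z$ has at most $\ell'(z)$ higher neighbours in $D'$. When $\ell'(z)>k_0$ this holds because $|E|\le k_0$. When $\ell'(z)\le k_0$, the level of $z$ is unchanged, and its higher neighbours are those of its higher neighbours in $D$ which lie in $E$. We can therefore define the functions at $z$ as the axioms require, keeping the old values if $\ell(z)\le K$. The inclusion $E\subseteq D'$ is the desired embedding.

About $E\cap C$ the construction uses only its $\LL_K$-structure and the inequalities $\ell'(z)<\ell(u)$. As $\ell'(z)\le K'$, the last assertion follows.
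\end{proof}

\begin{cor}
$T^-$ has a model companion $T$, which is complete, eliminates quantifiers, and has the independence property.
\end{cor}

\begin{proof}
For each instance of Lemma \ref{lower}, take the sentence saying that every copy of $E\cap C$ as in the last assertion extends to an $\LL_K$-copy of $E$. Existentially closed models satisfy these sentences, by the lemma. Conversely, a model $C$ which satisfies them is existentially closed, since an existential formula over $C$ which holds in $D\supseteq C$ is witnessed in some such $E$. So the model companion exists. Free amalgamation gives completeness and quantifier elimination.

Given $k$ vertices of level greater than $k$, we can adjoin a vertex of level $k$ adjacent to any prescribed subset of them. So $R$ has the independence property in $T$.
\end{proof}

Let $\M\models T$ be the monster model. If $\rho\subseteq\M$ is a countable substructure and $c$ is a finite tuple, form the free amalgam over $\rho$ of $\M$ with a copy of the structure generated by $\rho c$. By quantifier elimination, the copy of $c$ determines a complete type over $\M$. We call it the \emph{free extension} of $\tp(c/\rho)$. It is invariant under automorphisms fixing $\rho$ pointwise.

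\begin{theorem}\label{converse}
In $T$, for every formula $\vp(x;y)$, every positive base set $A$ and every $n$, there is a $P_n$-complete localization around $A$ of width $1$. If $\vp$ is closed under negation, there is a $P_\infty$-complete one.
\end{theorem}

\begin{proof}
We show that there is a positive base set $A'\supseteq A$ for which the set
\[ \{b: A'b\text{ is consistent}\} \]
is $P_\infty$-complete. This is enough. By compactness, for each $n$ there is then a finite $B\subseteq A'$ with $P(y,B)$ a $P_n$-complete localization around $A$. If $\vp$ is closed under negation and $P(y,B)$ is $P_2$-complete, then $[b]\supseteq[B]$ for each of its members $b$, so it is $P_\infty$-complete.

Suppose there is no such $A'$. Then for any positive base set $A'\supseteq A$ and any global type $p(x)$, we can consistently add to $A'$ some $b$ with $\vp(x;b)\notin p$. We may assume that $\vp$ is a quantifier-free $\LL_K$-formula. Write $\hat c$ for the finite $\LL_K$-substructure generated by a tuple $c$.

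\emph{Step 1: a long sequence of realizations.} Let $\kappa=(2^{\aleph_0})^+$. For $\alpha<\kappa$ we choose increasing positive base sets $A_\alpha\supseteq A$, tuples $c_\alpha\in[A_\alpha]$, and small sets $Y_\alpha$ of parameters. Writing $C_\alpha$ for the countable $\LL$-substructure generated by $c_\alpha$, we require:
\begin{enumerate}
\item[(a)] $Y_\alpha$ realizes every type in $y$ over $C_\alpha$;
\item[(b)] if $\beta<\alpha$, $b\in Y_\beta$ and $\vp(c_\beta;b)$, then $b\in A_\alpha$;
\item[(c)] if $p(x)$ is the free extension of a type over a substructure of some $C_\beta$ with $\beta<\alpha$, then $\vp(x;b)\notin p$ for some $b\in A_\alpha$.
\end{enumerate}
This is possible. At stage $\alpha$, the sets $A_\beta\cup\{b\in Y_\beta:\vp(c_\beta;b)\}$ for $\beta<\alpha$ are consistent and increasing, so their union is consistent. The types in (c) form a small set, and we deal with them one at a time using our supposition.

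By the $\Delta$-system lemma there are $S\subseteq\kappa$ of size $\kappa$ and a substructure $\rho$ with $C_\alpha\cap C_\beta=\rho$ for all distinct $\alpha,\beta\in S$. Shrinking $S$, we may assume that $\tp(c_\alpha/\rho)$ is the same for all $\alpha\in S$. Let $p$ be its free extension. For $\alpha\in S$, call $b$ \emph{bad for $\alpha$} if $\vp(c_\alpha;b)$ holds but $\vp(x;b)\notin p$. This depends only on $\tp(b/C_\alpha)$. By (b), a member of $Y_\alpha$ which is bad for $\alpha$ is bad for all later indices in $S$.

\emph{Step 2: a bad parameter of finite level.} Fix $\alpha\in S$ other than the least. By (c) and (a), some $b\in Y_\alpha$ is bad for $\alpha$. Choose $\beta>\alpha$ in $S$ with $\hat b\cap C_\beta\subseteq\rho$. Then $b$ is bad for $\beta$. Apply Lemma \ref{lower} to $C=C_\beta$, $D=\M$ and $E=\hat b\cup\hat c_\beta$. Embed $D'$ in $\M$ over $C_\beta$, and put $b'=g(b)$. Then $\vp(c_\beta;b')$ holds, and every vertex of $\hat b'\setminus\rho$ has finite level.

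We check that $\vp(x;b')\notin p$. Let $c^*$ realize $p$. The vertices of $\hat c^*\cap\rho$ lie in $\hat c_\beta$, so $g$ fixes them. The other vertices of $\hat c^*$ lie outside $\M$ and have no neighbours in $\M\setminus\rho$. Also $g$ fixes $\hat b\cap\rho$ and sends $\hat b\setminus\rho$ outside $\rho$. Since all functions are unary, $c^*b$ and $c^*b'$ satisfy the same atomic $\LL_K$-formulas. So $b'$ is bad for $\beta$. By (a) we may assume $b'\in Y_\beta$, and then $b'$ is bad for all $\gamma>\beta$ in $S$.

\emph{Step 3: the contradiction.} Let $u\in\hat b'\setminus\rho$ have level $k$, and suppose $w\in C_\gamma\setminus\rho$ is equal or adjacent to $u$. If $\ell(w)<k$, then $u\in C_\gamma$. Otherwise $w$ is one of $u,f_{k,1}(u),\dots,f_{k,k}(u)$. In both cases $C_\gamma\setminus\rho$ meets this finite list. The sets $C_\gamma\setminus\rho$ for $\gamma\in S$ are pairwise disjoint, so this happens for only finitely many $\gamma$.

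We can therefore choose $\gamma>\beta$ in $S$ so that no vertex of $\hat c_\gamma\setminus\rho$ is equal or adjacent to a vertex of $\hat b'\setminus\rho$. Then $c_\gamma b'$ and $c^*b'$ satisfy the same atomic $\LL_K$-formulas. So $b'$ is not bad for $\gamma$, a contradiction.
\end{proof}

\begin{rmk}
Theorem 6.19 in the August 2009 version of \cite{M1} asserts, among other implications, that if $P_n$-complete localizations exist for all $n$, then $\vp(x;y)\wedge L(y)$ is NIP for some localization $L$. This implication does not hold as stated. In $T$, let $\vp$ have as its instances the formulas $R(x,u)$ and $\neg R(x,u)$. Given $L$, choose a point in each $[B_i]$. Infinitely many $u$ of level $\infty$ are adjacent to none of these points. The corresponding instances $\neg R(x,u)$ lie in $L$ and are independent. The restatement of the main theorem in \cite[Theorem 2.8]{M2} does not include this implication.
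\end{rmk}

A characterization of NIP is recovered by allowing arbitrary subfamilies of instances, as in \cite{G}.

\begin{cor}
A formula $\vp$ which is closed under negation is NIP if and only if, in the theory of every expansion of a model by a predicate $U(y)$, the formula $\vp(x;y)\wedge U(y)$ has a $P_2$-complete localization around every positive base set.
\end{cor}

\begin{proof}
If $\vp$ is NIP then so is $\vp\wedge U$, and Theorem \ref{width} applies. Otherwise let $U$ name an infinite independent set of parameters together with their negations. In any elementary extension, $U$ still consists of infinitely many mutually independent complementary pairs. A localization mentions only finitely many pairs, and it contains both members of any other pair.
\end{proof}

\end{document}
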